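\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float}
\usepackage[margin=3cm]{geometry}
\floatstyle{ruled}
\newfloat{Algorithm}{htpb}{alg}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\AND}{\operatorname{AND}}
\newcommand{\OR}{\operatorname{OR}}
\newcommand{\NULL}{\textbf{null}}
\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\dd}{\,.\,.\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{The Price of Laziness in Minimal-Interval Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In minimal-interval semantics the answer to a query is an antichain of intervals. Boldi and Vigna computed the conjunction and the disjunction of $m$ antichains with $n$ intervals overall by optimally lazy algorithms in time $O(n\log m)$, and asked for a matching comparison lower bound for conjunction. We prove that bound, and then determine the complexity of both operators for every degree of laziness. If $n\ge2m$, the output has at most $h\ge2$ intervals, and each list may be read $k$ items further than necessary, the complexity is
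\[
\Theta\Bigl(n\log\Bigl(2+\frac{hm}{n}\Bigr)+\frac{n\log m}{k+1}\Bigr).
\]
Thus, optimal laziness costs $\Theta(n\log m)$ even for outputs of constant size, whereas a lookahead of $\log m$ items is as good as an unlimited one. More precisely, we give matching bounds for every sequence of list lengths, and we do the same for conjunctions of plain lists of term positions. The algorithms are deterministic and use $O(m)$ space. The lower bounds allow unlimited space and zero-error randomisation.
\end{abstract}

\section{Introduction}

A search engine that ranks by proximity, or shows snippets, has to know where a document satisfies a query. The \emph{minimal-interval semantics} of Clarke, Cormack and Burkowski~\cite{CCB} supplies this information as the set of minimal regions of text in which the query is true. In the document
\begin{quote}
\emph{To be or not to be}
\end{quote}
the word ``\emph{to}'' has positions $0,4$ and the word ``\emph{be}'' has positions $1,5$. The answer to ``\emph{to} AND \emph{be}'' is $\{[0\dd1],[1\dd4],[4\dd5]\}$.

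Boldi and Vigna~\cite{BV} evaluate $\AND$ and $\OR$ on $m$ lists with $n$ intervals overall in time $O(n\log m)$ and space $O(m)$. Their algorithms are \emph{optimally lazy}: they read essentially as little as possible before each output. They show by a reduction from sorting that $\OR$ needs a logarithmic factor, and leave the corresponding question for $\AND$ open.

In this paper we answer that question and find that the logarithmic factor has two separate causes. One is the size of the output. The other is laziness itself: an algorithm that must not read too far has to work out which list to read next, and this forces it to sort even if it outputs just one or two intervals. We measure both effects up to a constant factor, for all list lengths, all output sizes and all degrees of laziness (Theorem~\ref{th:main}).

The upper bounds improve on those of~\cite{BV} in two ways, within the same space. With the same laziness, $\log m$ is replaced by one plus the entropy of the list lengths. With a lookahead of $\lceil\log m\rceil$ items per list, the time is optimal among all comparison-based algorithms that scan their lists, and it is linear whenever the output is no longer than an average input list. No lookahead of smaller order achieves this.

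Sections~\ref{sec:sem} and~\ref{sec:lazy} introduce the model and state the results, and Section~\ref{sec:rem} collects some tools. We then present the algorithms (Section~\ref{sec:alg}) and the lower bounds (Section~\ref{sec:low}). Related work is discussed in Section~\ref{sec:prev}.

\section{Minimal-interval semantics}
\label{sec:sem}

An \emph{antichain} is a set of intervals $[\ell\dd r]$ of a total order, none of which contains another. Sorting it by left extreme also sorts it by right extreme. Our algorithms only compare extremes, so we may take the order to be $\mathbf R$; every finite real input is order-isomorphic to an integer one.

The input consists of $m\ge2$ nonempty finite antichains $A_0,\dots,A_{m-1}$ of nonempty intervals, given as sorted lists. The $j$-th \emph{item} of $A_i$ is $[\ell_i^j\dd r_i^j]$, for $1\le j\le n_i$. The list ends with \NULL, which we regard as item $n_i+1$ and identify with $[\infty\dd\infty]$. We put $\ell_i^0=-\infty$ and
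\[
n=\sum_i n_i,\qquad \nu=\min_i n_i.
\]
A \emph{position list} is an antichain of singletons, such as the occurrences of a term.

An interval is a \emph{witness} for $\OR$ if it contains an interval of some list, and for $\AND$ if it contains an interval of every list. Each operator returns its minimal witnesses $[L_1\dd R_1],[L_2\dd R_2],\dots$ in increasing order. We put $L_0=R_0=-\infty$, and $R_p=\infty$ if there is no $p$-th output.

Every witness contains an output. Hence $R_p$ is the least right extreme of a witness starting after $L_{p-1}$, and $L_p$ is the largest left extreme of a witness ending no later than $R_p$. This gives the following rules, which go back to~\cite{CCB}. Let $J_i$ be the first item of $A_i$ with left extreme larger than $L_{p-1}$.
\begin{itemize}
\item For $\OR$, $R_p$ is the least right extreme of the $J_i$. The $p$-th output is the $J_i$ of largest left extreme among those ending at $R_p$.
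\item For $\AND$, $R_p$ is the largest right extreme of the $J_i$. If it is finite, then
\begin{equation}
\label{eq:L}
L_p=\min_i\,\max\{\ell_i^j\mid r_i^j\le R_p\}.
\end{equation}
\end{itemize}

We also need a dual description of $\AND$, which is a form of the meet representation studied in~\cite{BVL}. The \emph{gaps} of $A_i$ are the open intervals $(\ell_i^j\dd r_i^{j+1})$, for $0\le j\le n_i$. They are pairwise incomparable, they determine $A_i$, and $n_i-1$ of them are bounded.

\begin{lemma}
\label{lem:gaps}
The gaps of the output of $\AND$ are the maximal elements of the set of all gaps of the inputs.
\end{lemma}
\begin{proof}
Given $[x\dd y]$, take the largest $j$ with $\ell_i^j<x$. Then $[x\dd y]$ contains no interval of $A_i$ iff $y<r_i^{j+1}$, which holds iff $[x\dd y]$ lies in a gap of $A_i$. The same applies to the output antichain. So a closed interval lies in an output gap iff it is not a witness, that is, iff it lies in an input gap. Each gap is an increasing union of closed intervals and both families are finite, so every member of either family is contained in a member of the other. They therefore have the same maximal elements.
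\end{proof}

In the example above, the maximal gaps are $(-\infty\dd1)$, $(0\dd4)$, $(1\dd5)$ and $(4\dd\infty)$.

\section{Lazy evaluation}
\label{sec:lazy}

An algorithm reads each list sequentially and makes three-way comparisons between extremes it has read. At each call it returns the next output, as a pair of such extremes, and finally it returns \NULL. It must be correct on all inputs. Upper bounds refer to the total running time, whereas lower bounds count only reads and comparisons. Logarithms are binary.

The question left open in~\cite{BV} has a short answer, which includes the leading constant.

\begin{theorem}
\label{th:sort}
Let $u_i=n_i-1$ and $N=n-m$. The optimal worst-case number of comparisons for $\AND$ on lists of lengths $n_i$ is $\sum_{u_i>0}u_i\log(N/u_i)\pm O(n)$. For equal lengths this is $(n-m)\log m\pm O(n)$.
\end{theorem}
\begin{proof}
For the upper bound, merge the lists of bounded gaps by left extreme along a Huffman tree, and find the maximal gaps by a linear scan.

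For the lower bound, let $D=N+2$, and set $r_i^1=D$ and $\ell_i^{n_i}=N+1$ for all $i$. Deal the gaps $(p\dd p+D)$, $1\le p\le N$, to the lists, giving $u_i$ of them to $A_i$. Every deal defines a valid input, and $L_p=p$ for $p\le N$ by Lemma~\ref{lem:gaps}. The value $p$ occurs only once among the extremes, so the extremes named by the algorithm identify the deal. The equalities between extremes are the same in all deals, so each comparison has at most two possible outcomes. The number of comparisons is thus at least
\begin{equation}
\label{eq:multi}
\log\frac{N!}{\prod_i u_i!}\ge\sum_{u_i>0}u_i\log\frac N{u_i}-N\log e
\end{equation}
on some deal.
\end{proof}

This argument needs long intervals and a very long output, and it ignores laziness. The rest of the paper removes these limitations.

\subsection{Degrees of laziness}

Let $\rho_i^\A(I,p)$ be the number of items, \NULL{} included, that $\A$ has read from the $i$-th list of input $I$ when it returns its $p$-th interval. Following~\cite{BV}, $\A$ is \emph{$k$-lazy} if $\rho_i^\A(I,p)\le\rho_i^\B(I,p)+k$ for all $I,i,p$ and all algorithms $\B$ for the same operator. It is \emph{optimally lazy} if it is $k$-lazy for the least feasible $k$. It is \emph{minimally lazy} if no $\B$ satisfies $\rho^\B\le\rho^\A$ everywhere with strict inequality somewhere. The least feasible $k$ is $0$ for $\OR$ and $1$ for $\AND$~\cite{BV}. We put these notions on one scale.

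\begin{definition}
An algorithm has \emph{slack} $k$, for $1\le k<\infty$, if it is $k$-lazy. It has slack $0$ if it is minimally lazy. Every algorithm has slack $\infty$.
\end{definition}

A randomised algorithm with slack $k$ is a probability distribution on deterministic algorithms with slack $k$. To state the main result, define
\[
\phi_x(u)=u\log\Bigl(1+\frac xu\Bigr),\qquad \phi_x(0)=0.
\]

\begin{theorem}
\label{th:main}
Fix lengths $n_0,\dots,n_{m-1}$, an integer $2\le h\le n$ and $k\in\{0,1,\dots,\infty\}$. Let $u_i=n_i$ for $\OR$ and $u_i=n_i-1$ for $\AND$, and let $q_i=\lfloor u_i/(k+1)\rfloor$. On inputs with these lengths and at most $h$ outputs, the optimal worst-case cost of an algorithm with slack $k$ is
\begin{equation}
\label{eq:main}
\Theta\Bigl(n+\sum_i\phi_h(u_i)+\sum_i\phi_n(q_i)\Bigr).
\end{equation}
For $\AND$ on position lists it is
\begin{equation}
\label{eq:pos}
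\Theta\Bigl(n+\sum_i\phi_h(\min\{u_i,\nu\})+\sum_i\phi_n(q_i)\Bigr).
\end{equation}
All constants are absolute. The upper bounds are attained by deterministic algorithms that use $O(m)$ space and know neither $h$ nor the lengths; for $k=0$ they are also optimally lazy. The lower bounds hold for the expected cost of randomised algorithms with unlimited space.
\end{theorem}

The proof occupies Sections~\ref{sec:rem}--\ref{sec:low}. Maximising over the lengths gives a simpler formula.

\begin{corollary}
If only $m$, $n\ge2m$, $h$ and $k$ are fixed, the complexity of $\OR$, of $\AND$, and of $\AND$ on position lists is
\[
\Theta\Bigl(n\log\Bigl(2+\frac{hm}{n}\Bigr)+\frac{n\log m}{k+1}\Bigr).
\]
\end{corollary}
\begin{proof}
The function $\phi_x$ is increasing and concave. So the first sum is at most $n\log(1+hm/n)$, and for finite $k$ the second is at most
\[
\frac n{k+1}\log\bigl(1+m(k+1)\bigr)=\frac{n\log m}{k+1}+O(n).
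\]
Conversely, balanced lengths give $\min\{u_i,\nu\}\ge\lfloor n/m\rfloor-1\ge n/(3m)$, which yields the first term. For the second, split $Q=\lfloor(n-m)/(k+1)\rfloor$ into $m$ nonnegative integers $q_i'\le n/m$, and choose lengths $n_i\ge1+(k+1)q_i'$. Then $\sum_i\phi_n(q_i)\ge Q\log m$, and $Q\ge n/(2k+2)-1$.
\end{proof}

\section{General remarks}
\label{sec:rem}

Being concave, $\phi_x$ is subadditive. Writing $\log^+t=\max\{0,\log t\}$, we also have, for $0<y\le x$,
\begin{equation}
\label{eq:phi}
\phi_x(u)\le x\log e,\qquad
\phi_x(u)\le\phi_y(u)+u\log\frac xy,\qquad
\phi_x(u)\le u+u\log^+\frac xu.
\end{equation}
By the first inequality, any one list contributes $O(n)$ to~\eqref{eq:main} and~\eqref{eq:pos}, and $u\log(cn/u)\le O(n)$ for every constant $c$.

Next we identify reads that cannot be avoided, as in~\cite{BV}. For $\OR$, let $s_i(p)$ be the index of the first item of $A_i$ with right extreme at least $R_p$. For $\AND$, let it be the index of the first item with left extreme at least $L_p$.

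\begin{lemma}
\label{lem:need}
Every algorithm satisfies $\rho_i(I,p)\ge s_i(p)$.
\end{lemma}
\begin{proof}
Otherwise, replace the unread part of $A_i$ by one singleton $[y\dd y]$. The first $p$ answers of the algorithm do not change. For $\OR$, choose $y<R_p$ larger than $R_{p-1}$ and than all extremes read from $A_i$. Then $[y\dd y]$ is an output that has been skipped. For $\AND$, choose $y$ larger than all extremes. Then $[L_p\dd R_p]$ is no longer a witness.
\end{proof}

\section{Algorithms based on batch queues}
\label{sec:alg}

A heap charges $\log m$ for each item read. We save in two ways. Queue operations caused by the same output are performed together, and a list has to wait for its exact turn only about once every $k+1$ items.

\subsection{Batch queues}

A \emph{batch queue} stores a constant number of \emph{fields} for each list. A field holds an element of a total order or is undefined, and undefined values count as larger than all others. The minimum of each field is available in constant time. A \emph{batch} selects a nonempty set of lists and lets the caller change their fields. The set consists either of all lists in which a given field is at most a given value, or of one list minimising a given field.

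\begin{lemma}
\label{lem:queue}
There is a batch queue with $O(m)$ space and initialisation time such that, apart from the work of the caller:
\begin{enumerate}
\item every batch takes time $O(m)$;
\item if $m$ plus the total size of all batches is at most $T$, then any set of at most $b$ batches, in which list $i$ occurs at most $d_i$ times, takes time $O\bigl(T+\sum_i\phi_b(d_i)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
List $i$ has a counter $t_i$, initially $1$, which is incremented by each batch containing $i$. The lists occupy the cells $1,\dots,m$ of an array in order of nonincreasing counter. The counters sum to at most $T$, so a list with counter $t$ is in a cell of index at most $T/t$.

To increment $t_i$, we first swap $i$ with the first list having the same counter. This takes constant time if every maximal run of equal counters has a record storing its first cell, to which its lists point. After the swap, $i$ leaves its run, and either joins the preceding run or forms a new one. (This device is used in dynamic Huffman coding~\cite{KnuH}.)

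We view the cells as a binary tree in which $v$ has parent $\lfloor v/2\rfloor$. Each cell stores the minimum of each field over its subtree. A batch finds its lists by descending from the root, guided by these minima. It then changes their fields, increments their counters, and recomputes the minima bottom-up where needed. A selected list involves at most three cells: its initial cell and the two cells of its swap. If its counter was $t$, all three have index at most $T/t$. The time is linear in the number of distinct ancestors of involved cells, a cell counting as its own ancestor. This proves the first claim.

For the second, put $\theta=T/b$. At most $\theta$ cells have index at most $\theta$, so these cells cost $O(T)$ over the $b$ batches. A cell $v$ has at most $1+\log^+(v/\theta)$ ancestors of index larger than $\theta$. When a list occurs for the $t$-th time in our set of batches its counter is at least $t$, so it accounts for $O(\log(2+b/t))$ further cells. If it occurs $d$ times, the sum is bounded by
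\[
\sum_{t=1}^d\log\Bigl(2+\frac bt\Bigr)\le d\log\Bigl(2+\frac bd\Bigr)+\log\frac{d^d}{d!}=\phi_b(d)+O(d).
\]
The terms $O(d)$ add up to $O(T)$.
\end{proof}

\subsection{The common scheme}

Both operators are computed by Algorithm~\ref{alg:main}, with the definitions in Table~\ref{tab:def}. For $\AND$ we assume $k\ge1$ until Theorem~\ref{th:zero}.

Let $c_i$ be the number of items read from $A_i$, and call the last of them, $[\ell_i\dd r_i]$, its \emph{current} item. Each list has a \emph{mark} and a \emph{key}. A list is \emph{ready} if its mark exceeds a nondecreasing threshold $z$. A list that is not ready is \emph{blocked} if $c_i$ is a \emph{checkpoint}, and \emph{free} otherwise. There are no checkpoints if $k=\infty$. The \emph{leader} is a ready list of least key among the ready lists, with ties broken in favour of the largest mark.

To \emph{advance} a list we read one item, and keep reading until the list is ready or $c_i$ is a checkpoint. All free lists are advanced together, as soon as one of them has the least key. A blocked list is advanced only when its own key is least.

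\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & $\OR$ & $\AND$\\
\hline
initial threshold & $-\infty$ & $\max_i r_i^1$\\
mark & $\ell_i$ & $r_i$\\
key of a ready list & $r_i$ & $\ell_i^{c_i-1}$\\
key of any other list & $r_i$ & $\ell_i$\\
checkpoints & $k+1,\ 2(k+1),\ 3(k+1),\dots$ & $k+1,\ 2k+1,\ 3k+1,\dots$\\
stopping condition & some list of key $x$ is ready & all lists of key $x$ are ready\\
result & current item of the leader & $[x\dd z]$\\
\hline
\end{tabular}
\caption{\label{tab:def}The two instances of the scheme.}
\end{table}

\begin{Algorithm}
\begin{tabbing}
\hspace{0.7cm}\=\hspace{0.4cm}\=\hspace{0.4cm}\=\kill
0\>\textbf{Initially} read one item from each list and set $z$.\\
1\>\textbf{function} next\\
2\>\>\textbf{if} this is not the first call \textbf{then}\\
3\>\>\>$z\leftarrow$ the mark of the leader;\\
4\>\>\>\textbf{if} $z=\infty$ \textbf{then return} \NULL;\\
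5\>\>\>reclassify the lists that have ceased to be ready;\quad(\emph{demotion})\\
6\>\>\textbf{forever}\\
7\>\>\>$x\leftarrow$ the least key of any list;\\
8\>\>\>\textbf{if} the stopping condition holds \textbf{then return} the result;\\
9\>\>\>\textbf{if} some free list has key $x$ \textbf{then} advance all free lists\quad(\emph{flush})\\
10\>\>\>\textbf{else} advance all blocked lists of key $x$.\quad(\emph{release})
\end{tabbing}
\caption{\label{alg:main}The algorithm for $\OR$ and $\AND$ with slack $k$.}
\end{Algorithm}

Each demotion, flush or release is one batch. Four fields suffice: the key of a free list, the key of a blocked list, the mark of a ready list, and the pair (key, mark) of a ready list, ordered as in the definition of the leader. We store at most three extremes per list, so the space is $O(m)$ whatever the value of $k$.

After initialisation, the algorithm reads only from lists that are not ready. Thus \emph{every item preceding a current item has mark at most $z$}. An exhausted list is ready, and every iteration that does not return reads an item, so all calls terminate. Finally, a list moves past a checkpoint only in a release.

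\subsection{The $\OR$ operator}

\begin{theorem}
\label{th:or}
For $k\ge0$, Algorithm~\ref{alg:main} for $\OR$ is correct and satisfies $\rho_i(I,p)\le s_i(p)+k$. In particular, it is $k$-lazy.
\end{theorem}
\begin{proof}
Assume inductively that $z=L_{p-1}$ in the loop of the $p$-th call, and let $J_i$ be the first item of $A_i$ starting after $z$. If list $i$ is ready, $J_i$ is its current item. Otherwise $J_i$ comes later, so it ends strictly after the key of $i$. Hence, when the stopping condition holds, $x=R_p$ and only ready lists have $J_i$ ending at $x$. The current item of the leader is then the $p$-th output, or \NULL{} if there is none, and line~3 will set $z=L_p$.

When the stopping condition fails, all the $J_i$ end after $x$, so $x<R_p$. Let $j$ be the last checkpoint that list $i$ has moved past in the first $p$ calls. At that release $r_i^j=x<R_p$, so $s_i(p)\ge j+1$. If there is no such checkpoint, the same inequality holds with $j=0$. Therefore $c_i\le j+k+1\le s_i(p)+k$, and laziness follows from Lemma~\ref{lem:need}.
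\end{proof}

\subsection{The $\AND$ operator}

\begin{theorem}
\label{th:and}
For $k\ge1$, Algorithm~\ref{alg:main} for $\AND$ is correct and $k$-lazy.
\end{theorem}
\begin{proof}
Assume inductively that $z=R_p$ in the loop of the $p$-th call. The key of any list is the left extreme of one of its intervals ending no later than $z$. For a ready list, this is the last such interval. By~\eqref{eq:L}, $x\le L_p$ throughout the call, with equality when the stopping condition holds. So the result is correct.

At that moment, consider the first item of each list starting after $L_p$. If the key of the list exceeds $L_p$, this item ends no later than $z$. If the key equals $L_p$, the list is ready, and this item is the current one, which ends after $z$. The largest of these right extremes is thus the mark of the leader, and line~3 will set $z=R_{p+1}$.

Let $j$ be the last checkpoint that list $i$ has moved past in the first $p$ calls. At that release $\ell_i^j=x\le L_p$, so $s_i(p)\ge j$. If there is no such checkpoint, take $j=1$. Then $c_i\le j+k\le s_i(p)+k$, and Lemma~\ref{lem:need} applies.
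\end{proof}

\subsection{Running time}

\begin{theorem}
\label{th:time}
Algorithm~\ref{alg:main} runs within the bound~\eqref{eq:main}. For $\AND$ on position lists it runs within the bound~\eqref{eq:pos}.
\end{theorem}
\begin{proof}
Let $d_i$ be the number of demotions containing list $i$. They occur at distinct current items. None of these is \NULL, and for $\AND$ none is the first item, so $d_i\le u_i$. A list is advanced at most $n_i$ times. Hence Lemma~\ref{lem:queue} applies with $T=3n$, and the work outside the queue is $O(n)$.

\emph{Demotions and flushes.} A flush leaves no free list, and after initialisation only demotions create free lists. So each of the at most $h+1$ calls has at most one demotion and one flush. The initial flush of $\AND$ costs $O(m)$, and list $i$ occurs in at most $d_i$ other flushes. By Lemma~\ref{lem:queue} and~\eqref{eq:phi}, all these batches cost $O(n+\sum_i\phi_h(d_i))$.

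\emph{Releases.} There are at most $n$ of them. For $\OR$, list $i$ is released at most $q_i$ times. For $\AND$, the number of checkpoints smaller than $n_i$ is zero if $u_i\le k$, and at most $u_i/k\le4q_i$ otherwise. If a list is released with $c_i=n_i$, it becomes ready with key $x$ and mark $\infty$. The stopping condition then holds, and the next call returns \NULL. So this happens only in the last batch, which costs $O(m)$. In both cases releases cost $O(n+\sum_i\phi_n(q_i))$, which proves~\eqref{eq:main}.

\emph{Position lists.} Suppose that $\AND$ flushes in call $p$, and next in call $p'>p$ because of a free list of key $x$. That list was demoted, with the same current item, after call $p$. Its mark therefore exceeds $R_p$. The item is a singleton, so the mark equals $x$, and $R_p<x\le L_{p'}$. Thus the outputs of the calls containing a flush are pairwise disjoint. Each contains a position of the shortest list, so there are at most $\nu$ flushes.

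Each demotion of list $i$ is preceded by its own advance of that list, which ends at an item other than \NULL. Hence $d_i\le\nu+4q_i$. Together with $d_i\le u_i$, subadditivity gives $\phi_h(d_i)\le\phi_h(\min\{u_i,\nu\})+4\phi_n(q_i)$.
\end{proof}

\begin{theorem}
\label{th:zero}
There is a minimally and optimally lazy algorithm for $\AND$ that uses space $O(m)$ and time $O(n+\sum_i\phi_n(u_i))$.
\end{theorem}
\begin{proof}
The algorithm for $\AND$ in~\cite{BV} is proved there to be minimally lazy and optimally $1$-lazy. It keeps the current intervals in a priority queue, ordered by increasing left extreme and then by decreasing right extreme, with remaining ties left to the queue. Its only update replaces the top interval by the next item of the same list. It reads nothing after the first \NULL, and does constant further work per update and per call. Implement each update as a batch of size one. There are at most $n$ batches, and list $i$ occurs in at most $u_i$ of them besides the last. Now apply Lemma~\ref{lem:queue}.
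\end{proof}

For $k=0$ we have $q_i=u_i$, and a $0$-lazy algorithm is minimally lazy. So all upper bounds of Theorem~\ref{th:main} are proved.

\section{Lower bounds}
\label{sec:low}

Fix the parameters of Theorem~\ref{th:main}, and call an input \emph{admissible} if it has the given lengths and at most $h$ outputs. Once the lengths are fixed, a run of a deterministic algorithm is determined by its \emph{transcript}, the sequence of outcomes of its comparisons. If the members of a finite family $F$ have distinct transcripts, they reach distinct leaves of a ternary tree. The average number of comparisons on $F$ is then at least $\log_3|F|$. Our families do not depend on the algorithm, so the bounds extend to randomised algorithms by averaging.

\subsection{The cost of laziness}

Minimal laziness compares an algorithm only with competitors that are never worse. For $\AND$ we thus need to construct such a competitor.

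Given an algorithm $\A$ for $\AND$, define $\A'$ as follows. It reads the first item of each list and computes $R_1$. It then runs a \emph{cautious loop}. As long as exactly one list has a current interval of least left extreme $\ell$, and that interval ends before $R_1$, it reads the next item of that list; if this item ends after $R_1$, it returns $[\ell\dd R_1]$. If the loop stops without returning, or else at the second call, $\A'$ starts simulating $\A$ from the beginning. It reuses the items already read and omits any output already returned.

\begin{lemma}
\label{lem:cautious}
The algorithm $\A'$ is correct, and $\rho^{\A'}\le\rho^\A$ everywhere.
\end{lemma}
\begin{proof}
We show that an answer of the loop is correct, and that $\A$ too must perform every read of the loop before its first output. Suppose that the loop reads item $j+1$ of $A_i$. Just before, all current intervals end no later than $R_1$, and those of the other lists start after $\ell=\ell_i^j$. If $r_i^{j+1}\le R_1$, then $L_1>\ell$ by~\eqref{eq:L}, so $s_i(1)\ge j+1$ and Lemma~\ref{lem:need} applies. Otherwise $L_1=\ell$, and the answer is correct. An algorithm omitting this read would give the same answer if the part of $A_i$ after item $j$ were replaced by $[R_1\dd R_1]$. That input is valid because $r_i^j<R_1$, and it has $L_1>\ell$.
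\end{proof}

\begin{theorem}
\label{th:lazy}
Every algorithm with slack $k$ has average cost $\Omega(n+\sum_i\phi_n(q_i))$ on a fixed family of admissible inputs. For $\OR$ these inputs have two outputs. For $\AND$ they are position lists and have one output.
\end{theorem}
\begin{proof}
For $\OR$, call $A_0$ and $A_1$ \emph{special}. For $\AND$, assume that $A_0$ is a shortest list and call only $A_0$ special. The other lists are \emph{ordinary}. Divide the first $(k+1)q_i$ items of an ordinary list into $q_i$ \emph{clusters} of $k+1$ consecutive items; there are none if $k=\infty$. The \emph{exit} of a cluster is the item following it. A \emph{schedule} is a linear order of all clusters that respects the order within each list.

We build one input for each schedule. The right extremes in the clusters are $1,2,3,\dots$, assigned cluster by cluster in schedule order. The other intervals of the ordinary lists receive the next integers as right extremes. All these values are smaller than $w=n+1$. The input is completed as follows.
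\begin{itemize}
\item For $\OR$, item $j$ of an ordinary list has left extreme $j-w<0$. The list $A_0$ consists of $[0\dd0]$ followed by intervals that contain $w$ and start after $n$. The list $A_1$ consists of intervals that contain $0$ and end before $1$, followed by $[w\dd w]$. The output is $\{[0\dd0],[w\dd w]\}$. Put $p=2$; then $s_i(p)=n_i+1$ for ordinary lists.
\item For $\AND$, all intervals are singletons, and $A_0$ has positions $w,w+1,\dots$. The last position of an ordinary list is in no cluster, and we let these last positions follow all other positions of ordinary lists. If $y$ is the least of them, the only output is $[y\dd w]$. Put $p=1$; then $s_i(p)=n_i$ for ordinary lists.
\end{itemize}
An algorithm for $\OR$ must read everything before returning \NULL, since an unread item could be a distant singleton. An algorithm for $\AND$ reads at least $n-\nu\ge n/2$ items by Lemma~\ref{lem:need}. So the cost is $\Omega(n)$ on every member of the family.

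Let $\A$ have slack $k$. By Lemma~\ref{lem:need}, it reads all exits before its $p$-th output. We claim that it reads them in schedule order. Otherwise there are a cluster $C$ of $A_i$ and a later cluster $C'$ of $A_{i'}$, with $i'\ne i$, such that $\A$ reads the exit of $C'$ while the exit of $C$ is still unread. Let $x$ be the last right extreme in $C$, and $j$ the index of the first item of $C'$. Form an input $I'$ by cutting $A_i$ after $C$ and, for $\OR$ only, appending the singleton at $x+1/2$. The run on $I'$ is the same up to the read in question, so
\[
\rho_{i'}^\A(I',p)\ge j+k+1.
\]

We now exhibit an algorithm $\B$ with $\rho^\B\le\rho^\A$ everywhere and $\rho_{i'}^\B(I',p)\le j$. For $\OR$, take the $0$-lazy algorithm of Theorem~\ref{th:or}: on $I'$ we have $R_2=x+1/2$, so $s_{i'}(2)\le j$. For $\AND$, take $\A'$. All positions of $I'$ are distinct, so its cautious loop proceeds in increasing order until it finds the end of $A_i$ and returns $[x\dd w]$. It never moves past a position larger than $x$, so it reads at most $j$ items of $A_{i'}$. The existence of $\B$ contradicts $k$-laziness if $k\ge1$, and minimal laziness if $k=0$. This proves the claim.

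Distinct schedules therefore give distinct transcripts. Let $Q$ be the number of clusters; if $Q=0$ there is nothing more to prove. With $i$ ranging over the ordinary lists, there are $Q!/\prod_i q_i!$ schedules. By~\eqref{eq:multi} and~\eqref{eq:phi}, the logarithm of this number is at least
\[
\sum_i\phi_Q(q_i)-O(n)\ge\sum_i\phi_n(q_i)-Q\log\frac nQ-O(n)\ge\sum_i\phi_n(q_i)-O(n).
\]
The special lists contribute only $O(n)$ to the sum in the statement, and the linear bound on reads absorbs all losses of order $n$.
\end{proof}

\subsection{The cost of the output}

The remaining bounds hold regardless of laziness. As in output-sensitive lower bounds for planar maxima~\cite{KS}, we fix the output and hide irrelevant objects under it in many ways.

Regard inputs of given lengths as vectors of extremes. A convex combination of valid inputs is valid. Call a family \emph{separated} if all its members have the same output, but the segment joining any two of them contains an input with a different output.

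\begin{lemma}
\label{lem:sep}
The members of a separated family have distinct transcripts.
\end{lemma}
\begin{proof}
If two members have the same transcript, so does every input on the segment joining them. Along the segment the algorithm thus returns the same coordinates of the input vector. These coordinates have equal values at the two ends, so they are constant. The answer is then wrong somewhere on the segment.
\end{proof}

Below, $\epsilon_j=j/(4n+4)$, so that $0<\epsilon_1<\dots<\epsilon_n<1/4$.

\begin{theorem}
\label{th:out}
For both operators there is a separated family $F$ of admissible inputs with $\log|F|\ge\frac12\sum_i\phi_h(u_i)-O(n)$.
\end{theorem}
\begin{proof}
Number the lists by nonincreasing length. Those of odd index are \emph{hosts}, and those of positive even index are \emph{guests}. Let $H$ and $G$ be the sums of the $u_i$ over hosts and over guests. Then $G\le H$, and by monotonicity
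\begin{equation}
\label{eq:guests}
\sum_i\phi_h(u_i)\le2\sum_{\text{guests}}\phi_h(u_i)+O(n).
\end{equation}
If $G=0$, one input from Theorem~\ref{th:lazy} suffices. Otherwise let $g=\min\{h-1,H\}\ge1$.

List $i$ has $u_i$ \emph{objects}: its intervals for $\OR$, and its bounded gaps for $\AND$. We give each object a \emph{slot}, so that slots are nondecreasing along each list. All objects of $A_0$ get slot $1$. The objects of the hosts get fixed slots, with each of $1,\dots,g$ used exactly once and $g+1$ used for the rest. Each guest uses an arbitrary nondecreasing sequence of slots in $\{1,\dots,g\}$. The family $F$ has one input for each choice of these sequences.

For $\OR$, the $j$-th interval of a list, if its slot is $p$, is
\[
[p+\epsilon_j-\tfrac14\dd p+\epsilon_j].
\]
There are two exceptions: a host interval of slot $p\le g$ is $[p\dd p]$, and the last interval of $A_0$ is $[g+1\dd g+1]$. All lists are antichains, and the output consists of the singletons at $1,\dots,g+1$. Along the segment between two members, some guest interval of length $1/4$ moves from one slot to another. At some point it contains no integer, and there the output is different.

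For $\AND$, let $D=g+2$. The $j$-th bounded gap of a list, if its slot is $p$, is
\[
(p+\epsilon_j\dd p+\epsilon_j+D-\tfrac14),
\]
except that a host gap of slot $p\le g$ is $(p\dd p+D)$. Set $r_i^1=D$ for all $i$, $\ell_0^{n_0}=g+1$, and $\ell_i^{n_i}=D$ for $i>0$. Both sequences of extremes increase along each list. Left extremes are at most $D$ and right extremes are at least $D$, so the input is valid. The maximal gaps are
\[
(-\infty\dd D),\qquad(p\dd p+D)\quad(1\le p\le g),\qquad(g+1\dd\infty).
\]
By Lemma~\ref{lem:gaps}, the output is fixed and has $g+1\le h$ intervals. Along the segment between two members, some guest gap becomes $(p+\frac12\dd p+D+\frac14)$ for an integer $1\le p<g$. This is contained in none of the gaps above, so there the output is different.

A guest with $u>0$ objects has at least $\max\{1,g^u/u!\}$ choices. By~\eqref{eq:phi},
\[
\log|F|\ge\sum_{\text{guests}}\phi_g(u_i)-G\ge\sum_{\text{guests}}\phi_h(u_i)-G\log\frac hg-G.
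\]
Since $h/g\le\max\{2,n/G\}$, the last two terms are $O(n)$, and~\eqref{eq:guests} concludes the proof.
\end{proof}

The gaps of a position list do not overlap, so that case needs a different arrangement. We place several small copies of the previous one side by side.

\begin{theorem}
\label{th:outpos}
Let $S=\sum_i\phi_h(\min\{n_i-1,\nu\})$. For $\AND$ there is a separated family $F$ of admissible inputs made of position lists with $\log|F|\ge S/6-O(n)$.
\end{theorem}
\begin{proof}
Let $A_0$ be a shortest list. Call $A_0$ and all lists of length one \emph{anchors}, and let $\mu$ be the number of other lists. Then $\mu\nu\le n$ and
\begin{equation}
\label{eq:S}
S\le\mu\nu\log(1+h/\nu)+O(n).
\end{equation}
Put $f=\max\{1,\lfloor\nu/2\rfloor\}$. We have $\nu/3\le f\le\nu$, and each list that is not an anchor has at least $2f$ positions. Let
\[
g=\min\{\lfloor\mu/2\rfloor,\ \lfloor h/f\rfloor-1\}.
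\]
If $g<1$, then $\mu\le1$ or $h<2\nu$. In that case $S=O(n)$, and one input from Theorem~\ref{th:lazy} suffices. Otherwise choose $g$ of the $\mu$ lists as hosts, call the rest guests, and let $D=g+2$.

In a \emph{frame}, the $p$-th host has positions $p$ and $p+D$. Each guest $A_i$ chooses a slot $p\in\{1,\dots,g\}$ and has positions $p+\epsilon_i$ and $p+\epsilon_i+D-\frac14$. Each of these pairs encloses the \emph{centre} $(g+1\dd g+2)$ of the frame. We lay out $f$ frames, translated by $0,2D,4D,\dots$, with independent choices of slots. The remaining positions of hosts and guests are fixed points after the last frame. The positions of the anchors are fixed distinct points of the centres, and $A_0$ has at least one in each centre. If there is a second anchor then $\nu=f=1$, so in all cases every anchor meets every centre.

A gap of a host or guest that avoids all centres lies in a gap of $A_0$. Every other guest gap lies in a host gap, and so does every anchor gap contained in a centre. The maximal gaps are therefore independent of the slots. At most $fg$ of them are host gaps containing a centre, at most $f-1$ join consecutive centres, and two are unbounded. So the output is fixed and has at most $f(g+1)\le h$ intervals.

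Along the segment between two members, some guest gap becomes $(p+\frac12\dd p+D+\frac14)$ in the coordinates of its frame, with $1\le p<g$. It contains the centre, so it lies in no anchor gap, and it lies in no host gap either. Thus the family is separated.

Finally, $\log|F|=f(\mu-g)\log g\ge\frac16\mu\nu\log g$. As $g\ge1$, we have $3g\ge\min\{\mu,h/\nu\}$. Using $h\le n$ and $\mu\nu\le n$ we get $1+h/\nu\le4gn/(\mu\nu)$. By~\eqref{eq:S},
\[
S\le\mu\nu\log g+\mu\nu\log\frac{4n}{\mu\nu}+O(n)\le\mu\nu\log g+O(n).\qedhere
\]
\end{proof}

Theorem~\ref{th:lazy} gives the first and third terms of~\eqref{eq:main} and~\eqref{eq:pos}. Lemma~\ref{lem:sep} and Theorems~\ref{th:out} and~\ref{th:outpos} give the second term, up to an additive $O(n)$ that is absorbed by the first. This completes the proof of Theorem~\ref{th:main}.

\section{Previous work}
\label{sec:prev}

The closest work is~\cite{BV}. We take from it the model, the notions of laziness, the method of altering unread input, and the algorithm underlying Theorem~\ref{th:zero}. For $k=0$, our algorithm for $\OR$ reads the same items as theirs. Conjunction of position lists is the proximity problem of Sadakane and Imai~\cite{SI}, who gave a plane-sweep and a divide-and-conquer algorithm for it. The two operators have recently been applied to polygon partitioning by Chung~\cite{Chu}. We know of no earlier superlinear lower bound for $\AND$, and of no earlier trade-off between laziness and time for either operator.

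Minimal intervals correspond to maxima of planar point sets, and so do maximal gaps. For $\OR$ with all $n_i=1$ and $k=\infty$, formula~\eqref{eq:main} is the $\Theta(n\log h)$ bound of Kirkpatrick and Seidel~\cite{KS}. That bound was refined by Afshani, Barbay and Chan~\cite{ABC}, and further for partly sorted inputs in~\cite{EGIT,HRR}. Barbay and Ochoa~\cite{BO} give an adaptive algorithm for merging sorted sequences of maxima, which is $\OR$ with random access to the lists. These algorithms use other measures of difficulty and can be faster than ours on particular inputs, but they work on the whole stored input and are not lazy. We claim no novelty for the upper bound $O(n\log(2+hm/n))$ for $\OR$ when both laziness and space are disregarded.

The ingredients of our queue also have precedents. Sandlund and Zhang~\cite{SZ} extract the $b$ least of $m$ elements of a heap in time $O(b\log(2m/b))$. Entropy bounds for merging follow from Huffman trees~\cite{Knu} or from heaps with a working-set property~\cite{Iac}. Lemma~\ref{lem:queue} combines the two kinds of saving for a fixed set of lists. Checkpoints resemble forecasting in external merging~\cite{Knu}, where the last keys of the buffers decide which block is fetched next; here, however, nothing is buffered.

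\section{Conclusions}

We have determined, up to a constant factor, the comparison complexity of conjunction and disjunction for all list lengths, output sizes and degrees of laziness. The bound $O(n\log m)$ is optimal for $\AND$ when $n\ge2m$, already on position lists. For optimally lazy algorithms it remains optimal when there is a single output. A lookahead of $k$ items divides this part of the cost by $k+1$, and requires no additional space.

Our lower bounds do not cover algorithms that may err, or that use the binary representation of integer positions. It would also be interesting to find the leading constants in Theorem~\ref{th:main}, as Theorem~\ref{th:sort} does when neither laziness nor the size of the output is restricted.

\end{document}
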